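\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$\medskip}
\newcommand{\Sm}{S_{m}^{1}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title{A SHORT PROOF OF CONVERGENCE FOR CONVEX IMMERSED CURVES CONTRACTING WITH SLOW SPEED\thanks{AMS Subject Classifications: 35K55, 35B40, 53E10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Poon and Tsai proved that a convex immersed closed plane curve moving with speed $\frac{1}{\alpha}k^{\alpha}$, $0<\alpha\leq1$, converges after rescaling to a \textbf{homothetic self-similar solution} whenever its singularity is of type one. We give a short proof. One application of the maximum principle, to an explicit function, bounds the rescaled curvature from below. Convergence then comes from the finite order of vanishing of an analytic function of one variable. No travelling waves, zero counting or period functions are needed. We also give a short proof of their theorem that symmetric type-two solutions converge to a \textbf{translational self-similar solution}.
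\end{abstract}

\section{Introduction.}

Let $\gamma_{0}$ be a smooth closed plane curve, possibly with self-intersections, which has positive curvature and rotation index $m\geq1$. Given $\alpha\in(0,1]$, we move it by
\[
(\bigstar)\ \cdots\quad\frac{\partial X}{\partial t}=\frac{1}{\alpha}k^{\alpha}\mathbf{N},
\]
where $k$ is the curvature and $\mathbf{N}$ the inner unit normal. The evolving curves $\gamma_{t}$ can be parametrized by the tangent angle $x\in\Sm=\mathbb{R}/2m\pi\mathbb{Z}$, and then $v=k^{\alpha}$ solves
\[
(\clubsuit)\ \cdots\quad\left\{
\begin{array}{l}
v_{t}=v^{p}(v_{xx}+v),\qquad p=1+1/\alpha\geq2,\\[2mm]
v(\cdot,0)=v_{0}\in C^{\infty}(\Sm),\qquad v_{0}>0.
\end{array}
\right.
\]
The data which come from closed curves are those with $\int_{\Sm}v_{0}^{1-p}e^{ix}dx=0$. Our results on $(\clubsuit)$ do not require this condition.

The solution is smooth and positive on a maximal interval $[0,\Tm)$, where $\Tm<\infty$, and $v_{\max}(t)=\max_{x}v(x,t)$ is unbounded. The solution which is constant in space and blows up at the same time is
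\[
R(t)=[p(\Tm-t)]^{-1/p}.
\]
The blow-up is of \textbf{type one} if $v_{\max}/R$ is bounded, and of \textbf{type two} otherwise.

For embedded curves, $(\bigstar)$ was studied by Gage--Hamilton \cite{GH} and Andrews \cite{AN2,AN3}. For immersed curves, the main theorem of Lin--Poon--Tsai \cite[Theorem 18]{LPT2} says that under type-one blow-up $v/R$ converges in $C^{\infty}(\Sm)$, as $t\rightarrow\Tm$, to a positive solution of
\begin{equation}
w''+w-w^{1-p}=0.\label{ode}
\end{equation}
The case $p=2$ is due to Angenent \cite{ANG}. Our aim is a simpler proof of this theorem, which appears below as Theorem \ref{thmA}. There are two difficulties.

\begin{itemize}
\item \emph{The rescaled solution must stay away from zero.} In \cite{ANG,LPT2} this follows from a bound on $|v_{x}|/v$. The bound is proved by constructing a family of travelling waves through a phase plane analysis at a degenerate equilibrium, and then applying the Sturmian theorem. Ye--Wang \cite[Lemma 3.1]{YW} recently gave a shorter proof of positivity, written for a nonlocal anisotropic flow. They first estimate $v^{2}+v_{x}^{2}$ by the maximum principle, then construct the limit curve at the singular time, and finally argue by compactness and contradiction. For $(\clubsuit)$ we show that the first of these steps suffices by itself, if it is applied to a better function. It gives the bound on $|v_{x}|/v$ with an explicit constant (Theorem \ref{thm-grad}).

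\item \emph{The limit must not depend on the sequence of times.} Periodic solutions of (\ref{ode}) are in general not isolated: they can be translated, and for $p=4$ their amplitude can vary as well. The proof in \cite{LPT2} uses three propositions of \cite{LPT1}, Andrews's theorem \cite{AN3} that the period of (\ref{ode}) is monotone in the amplitude, and a separate zero-number argument for $p=4$ (cf.\ \cite{CM}). Instead, we compare the solution at each time with the solution of (\ref{ode}) which starts from its maximum point. Up to a quadratic error, the energy is then an analytic function of a single number, the maximum value (Lemma \ref{lem-shoot}). This gives the existence of the limit and its equation together, for all $p\geq2$ at once.
\end{itemize}

Several ingredients are borrowed. The quantity $v^{2}+v_{x}^{2}$ is used in \cite{ANG,AN2}. Deducing convergence from a gradient inequality is the method of \L ojasiewicz. Simon \cite{S} extended it to parabolic equations, and Andrews \cite{AN1} applied it to convex hypersurfaces. We do not quote Simon's inequality or \L ojasiewicz's theorem in several variables, since Lemma \ref{lem-shoot} replaces both. The use of the initial value problem for the stationary equation to prove convergence in one space dimension goes back to Zelenyak \cite{Z}. Besides the standard existence, comparison and regularity theory of parabolic equations \cite{L}, we assume only that solutions of an analytic ODE are analytic in the independent variable and the initial data \cite{CL}.

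In Section \ref{sec-two} we also reprove the symmetric type-two result \cite[Theorem 29]{LPT2}. As in that paper, we use a weighted integral taken from Friedman--McLeod \cite{FM} and \cite{ANG}, but we need neither time averages nor weak limits.

\section{Two basic lemmas.}

Throughout, $p\geq2$ and $m\geq1$. The letters $C$ and $c$ denote positive constants which do not depend on time. Both lemmas of this section are well known.

\begin{lemma}
\label{lem-comp}(\emph{comparison with constants}) For all $t\in[0,\Tm)$ we have $v(\cdot,t)\geq\min v_{0}$ and $v_{\max}(t)\geq R(t)$.
\end{lemma}

\begin{proof}
Positive constants are subsolutions of $(\clubsuit)$. If $v_{\max}(t_{0})<R(t_{0})$, then from time $t_{0}$ on, $v$ lies below a spatially constant solution which blows up later than $\Tm$. This is impossible because $v$ is unbounded.
\end{proof}

\begin{lemma}
\label{lem-loj}(\emph{\L ojasiewicz inequality in one variable}) Let $g$ be real analytic on $(0,\infty)$ and let $I\subset(0,\infty)$ be compact. There are $\theta\in[1/2,1)$, $\sigma\in(0,1)$ and $C$ such that
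\[
|g(b)|^{\theta}\leq C|g'(b)|\quad\text{whenever }b\in I\text{ and }|g(b)|\leq\sigma.
\]
\end{lemma}

\begin{proof}
We may assume $g\not\equiv0$. Then $g$ has finitely many zeros in $I$. Let $n\geq2$ bound their orders and put $\theta=1-1/n$. Near a zero $b_{0}$ of order $j$ we have $|g|^{\theta}\leq C|b-b_{0}|^{j-1}\leq C|g'|$, since $j\theta\geq j-1$. On the rest of $I$, $|g|$ has a positive lower bound, and we take $\sigma$ smaller than that bound.
\end{proof}

\section{Type-one blow-up and $C^{\infty}$ convergence.}

In this section $v$ has type-one blow-up. Put
\[
u(x,\tau)=\frac{v(x,t)}{R(t)},\qquad t=\Tm(1-e^{-p\tau}),\qquad\tau\in[0,\infty),
\]
and let $A=\sup u<\infty$. By $(\clubsuit)$ and Lemma \ref{lem-comp},
\begin{equation}
u_{\tau}=u^{p}(u_{xx}+u)-u,\qquad1\leq u_{\max}(\tau)\leq A.\label{resc}
\end{equation}
We begin with the estimate of \cite[Lemma 7.1]{ANG} and \cite[Theorem 10]{LPT2}, in an explicit form.

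\begin{theorem}
\label{thm-grad}(\emph{gradient estimate}) Let $\mu=(p+1)A^{p-2}$ and
\[
Z=\log\left(1+\frac{u_{x}^{2}}{u^{2}}\right)+\mu\left(u^{2}+u_{x}^{2}\right).
\]
Then $Z\leq M:=\max\{\max_{x}Z(x,0),\ \mu A^{2}\}$. Consequently, with $\lambda=e^{M/2}$,
\begin{equation}
|u_{x}|\leq\lambda u\quad\text{and}\quad u\geq\delta:=e^{-\lambda m\pi}\quad\text{on }\Sm\times[0,\infty).\label{lower}
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm-grad}.}

Write $P=u^{2}+u_{x}^{2}$, $Q=u_{xx}+u$ and $\psi=\mu+1/P$. Then $Z=\log P+\mu P-2\log u$, $P_{x}=2u_{x}Q$ and $u_{\tau}=u^{p}Q-u$. Differentiation gives
\begin{align}
\tfrac{1}{2}Z_{x} & =u_{x}\left(\psi Q-1/u\right),\label{Zx}\\
\tfrac{1}{2}Z_{\tau} & =u^{p}\psi u_{x}Q_{x}+u^{p-1}\psi Q\,(pu_{x}^{2}+u^{2})-u^{p-1}Q-\mu P.\label{Zt}
\end{align}
Fix $\tau_{1}>0$ and take a point where $Z$ attains its maximum over $\Sm\times[0,\tau_{1}]$. If $\tau=0$ or $u_{x}=0$ there, the maximum is at most $M$. Suppose that neither holds. Then $Z_{\tau}\geq0$, $Z_{x}=0$ and $Z_{xx}\leq0$ at this point, so (\ref{Zx}) gives
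\[
\psi Q=1/u\qquad\text{and}\qquad u_{x}\left(\psi Q-1/u\right)_{x}\leq0.
\]
The first relation implies $0<Q/P<1/u$. Since $\psi_{x}=-2u_{x}Q/P^{2}$, the second then gives
\[
\psi u_{x}Q_{x}\leq u_{x}^{2}\left(\frac{2Q^{2}}{P^{2}}-\frac{1}{u^{2}}\right)\leq\frac{u_{x}^{2}}{u^{2}}.
\]
Substituting in (\ref{Zt}) and dropping the negative term $-u^{p-1}Q$, we get
\[
\tfrac{1}{2}Z_{\tau}<u^{p-2}\left[(p+1)u_{x}^{2}+u^{2}\right]-\mu P\leq\left[(p+1)A^{p-2}-\mu\right]P=0,
\]
a contradiction. Thus $Z\leq M$, and so $|u_{x}|\leq\lambda u$. Integrating $(\log u)_{x}$ from a point where $u\geq1$ gives $u\geq\delta$.\hfill$\square$

\begin{remark}
The slow speed assumption $p\geq2$ entered this proof only through the inequality $u^{p-2}\leq A^{p-2}$.
\end{remark}

\subsection{Shooting from the maximum point.}

Let $\ell=m\pi$, $f(s)=s-s^{1-p}$ and $F(s)=\int_{1}^{s}f$. For positive $\phi\in C^{1}[-\ell,\ell]$, the usual energy is
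\[
E(\phi)=\int_{-\ell}^{\ell}\left(\tfrac{1}{2}\phi_{x}^{2}-F(\phi)\right)dx.
\]
For $b>0$, let $W(x,b)$ be the solution of (\ref{ode}) given by
\[
W_{xx}+f(W)=0,\qquad W(0,b)=b,\qquad W_{x}(0,b)=0.
\]
The quantity $\frac{1}{2}W_{x}^{2}+F(W)$ does not depend on $x$. Since $p\geq2$, $F(s)\rightarrow\infty$ both as $s\rightarrow0$ and as $s\rightarrow\infty$. Hence $W$ exists and is positive for all $x\in\mathbb{R}$. It is even in $x$ and real analytic in $(x,b)$, though it need not have period $2\ell$. In particular,
\[
J(b):=E(W(\cdot,b))
\]
is real analytic on $(0,\infty)$.

\begin{lemma}
\label{lem-shoot}(\emph{reduction to one variable}) At any time $\tau$, let
\[
b=u_{\max}(\tau),\qquad\varepsilon=\varepsilon(\tau)=\left\Vert u_{xx}+f(u)\right\Vert _{L^{2}(\Sm)}.
\]
There is a constant $C_{1}$, independent of $\tau$, such that
\begin{equation}
|J'(b)|\leq C_{1}\varepsilon\qquad\text{and}\qquad|E(u)-J(b)|\leq C_{1}\varepsilon^{2}.\label{red}
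\end{equation}
\end{lemma}

\begin{proof}
Translation in $x$ does not change $b$, $\varepsilon$ or $E(u)$, so we may assume that the maximum is attained at $x=0$. By (\ref{lower}), and because $b\in[1,A]$, the values of $u$ and of $W=W(\cdot,b)$ lie in a fixed compact subinterval of $(0,\infty)$. On that interval $f'$ is bounded. Thus $z=u-W$ satisfies
\[
z(0)=z_{x}(0)=0,\qquad|z_{xx}|\leq C|z|+|u_{xx}+f(u)|,
\]
and Gronwall's inequality gives $|z|+|z_{x}|\leq C\varepsilon$ on $[-\ell,\ell]$. Since $u_{x}$ is periodic and $W_{x}$ is odd,
\[
2|W_{x}(\ell)|=|z_{x}(\ell)-z_{x}(-\ell)|\leq C\varepsilon.
\]
Integration by parts shows that the first variation of $E$ at $W$, in a direction $\eta\in C^{1}[-\ell,\ell]$, is
\[
L(\eta):=\int_{-\ell}^{\ell}\left(W_{x}\eta_{x}-f(W)\eta\right)dx=W_{x}(\ell)\left[\eta(\ell)+\eta(-\ell)\right].
\]
Hence $|L(\eta)|\leq C\varepsilon\max|\eta|$. The first estimate follows, because $J'(b)=L(\partial_{b}W)$ and $\partial_{b}W$ is bounded on $[-\ell,\ell]\times[1,A]$. The second follows from Taylor's formula:
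\[
|E(u)-E(W)|\leq|L(z)|+C\int_{-\ell}^{\ell}(z^{2}+z_{x}^{2})\,dx\leq C\varepsilon^{2}.
\]
\end{proof}

\subsection{The convergence theorem.}

\begin{theorem}
\label{thmA}(\emph{type-one convergence}, \cite{ANG,LPT2}) Let $p\geq2$ and $m\geq1$, and suppose that the solution $v$ of $(\clubsuit)$ has type-one blow-up. Then (\ref{ode}) has a smooth positive $2m\pi$-periodic solution $w$ such that $u(\cdot,\tau)\rightarrow w$ in $C^{\infty}(\Sm)$ as $\tau\rightarrow\infty$.
\end{theorem}

\begin{proof}
We have $u_{\tau}=u^{p}(u_{xx}+f(u))$ and $\delta\leq u\leq A$. Therefore
\begin{equation}
\frac{d}{d\tau}E(u)=-\int_{\Sm}u^{p}(u_{xx}+f(u))^{2}dx\leq-\delta^{p}\varepsilon^{2},\qquad\Vert u_{\tau}\Vert_{L^{2}}\leq A^{p}\varepsilon,\label{diss}
\end{equation}
and $E(u)$ is bounded below. So $E(u)$ decreases to a finite limit $E_{\infty}$. Put $H(\tau)=E(u)-E_{\infty}\geq0$, and take $\theta$ and $\sigma$ from Lemma \ref{lem-loj} with $g=J-E_{\infty}$ and $I=[1,A]$. Once $\tau$ is so large that $H\leq\sigma/2$, we have
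\begin{equation}
H^{\theta}\leq C\varepsilon.\label{loj}
\end{equation}
Indeed, if $H\leq2C_{1}\varepsilon^{2}$, then $H^{\theta}\leq H^{1/2}\leq C\varepsilon$. Otherwise (\ref{red}) gives $|H-g(b)|\leq H/2$. Then $H/2\leq g(b)\leq\sigma$, and so $H^{\theta}\leq2g(b)^{\theta}\leq C|J'(b)|\leq C\varepsilon$.

If $H$ vanishes at some time, then $\varepsilon=0$ from that time on. If it never vanishes, (\ref{diss}) and (\ref{loj}) give, for large $\tau$,
\[
-\frac{d}{d\tau}H^{1-\theta}\geq(1-\theta)\delta^{p}H^{-\theta}\varepsilon^{2}\geq c\,\varepsilon.
\]
In both cases $\int_{0}^{\infty}\varepsilon\,d\tau<\infty$. By (\ref{diss}), $u(\cdot,\tau)$ converges in $L^{2}(\Sm)$ to a function $w\geq\delta$.

Since $\delta\leq u\leq A$, equation (\ref{resc}) is uniformly parabolic with bounded coefficients. The interior H\"{o}lder estimate of Krylov--Safonov and the Schauder estimates (see \cite{L}) bound each $x$-derivative of $u$ uniformly in time. By the Arzel\`{a}--Ascoli theorem, the convergence holds in $C^{\infty}(\Sm)$. Finally, $\varepsilon(\tau)\rightarrow\Vert w''+f(w)\Vert_{L^{2}}$, and this limit is zero because $\varepsilon$ is integrable.
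\end{proof}

To pass to the curves, let $\mathbf{T}=(\cos x,\sin x)$ and $\mathbf{N}=(-\sin x,\cos x)$. In the tangent angle parametrization, a solution of $(\bigstar)$ satisfies
\[
X_{x}=v^{1-p}\mathbf{T},\qquad X_{t}=(p-1)R\,(u\mathbf{N}-u_{x}\mathbf{T}).
\]
We have $(p-1)\int_{t}^{\Tm}R\,ds=R^{1-p}(t)$, and $X_{x}\rightarrow0$ uniformly. Integrating in time and using Theorem \ref{thmA}, we find that $X(\cdot,t)$ tends to a point $X_{\ast}$ and that
\[
R^{p-1}(t)\left(X(\cdot,t)-X_{\ast}\right)\rightarrow Y:=w'\mathbf{T}-w\mathbf{N}\quad\text{in }C^{\infty}(\Sm).
\]
As $Y'=w^{1-p}\mathbf{T}$, the closed curve $Y$ has $k^{\alpha}=w=-\langle Y,\mathbf{N}\rangle$. It therefore shrinks homothetically under $(\bigstar)$.

\section{Type-two blow-up with symmetric data.}\label{sec-two}

We drop the type-one hypothesis and assume instead that
\begin{equation}
v_{0}\text{ is even}\qquad\text{and}\qquad v_{0}'<0\text{ on }(0,m\pi).\label{sym}
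\end{equation}
By uniqueness $v$ stays even, so $v_{x}=0$ at $x=0$ and at $x=m\pi$. The maximum principle for the equation of $v_{x}$ then gives $v_{x}\leq0$ on $[0,m\pi]$. Thus $\rho=v^{1-p}$ is nondecreasing in $x$ on that interval. Put
\[
D(a,t)=\int_{0}^{a}\rho(x,t)\cos x\,dx.
\]
From $\rho_{t}=(1-p)(v_{xx}+v)$ we get, as in \cite{FM,LPT2},
\begin{equation}
D_{t}(a,t)=(1-p)\left[v_{x}(a,t)\cos a+v(a,t)\sin a\right]\leq0,\quad\pi/2\leq a\leq\pi.\label{D}
\end{equation}

\begin{lemma}
\label{lem-two}(\emph{type of the blow-up}) Under (\ref{sym}), the blow-up is of type two.
\end{lemma}

\begin{proof}
By (\ref{D}) and (\ref{sym}), $D(\pi,t)\leq D(\pi,0)<0$. Under type-one blow-up, (\ref{lower}) would force $\rho\rightarrow0$ uniformly, and hence $D(\pi,t)\rightarrow0$.
\end{proof}

\subsection{The blow-up set.}

We use the scaling argument of B\'{e}nilan--Crandall \cite{BC}. For $\kappa>1$, the function $\kappa v(x,\kappa^{p}t)$ solves the same equation as $v$ with larger initial data. By comparison, $t^{1/p}v(x,t)$ is nondecreasing in $t$. Together with Lemma \ref{lem-comp}, this gives a constant $K>0$ such that, for $\Tm/2\leq t\leq s<\Tm$,
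\begin{equation}
v(x,s)\geq\tfrac{1}{2}v(x,t),\qquad v_{xx}+v\geq-\frac{v^{1-p}}{pt}\geq-K.\label{mono}
\end{equation}
From now on $t\geq\Tm/2$. The function $y=v+K$ satisfies $q:=y_{xx}+y\geq0$ and $y_{x}(0,t)=0$. Hence
\begin{equation}
y(x,t)-y(0,t)\cos x=\int_{0}^{x}q(\xi,t)\sin(x-\xi)\,d\xi\geq0,\qquad0\leq x\leq\pi.\label{rep}
\end{equation}

\begin{lemma}
\label{lem-set}(\emph{boundedness beyond }$\pi/2$) Under (\ref{sym}), $v(a,t)$ is bounded in $t$ for each $a\in(\pi/2,\pi)$.
\end{lemma}

\begin{proof}
Suppose not. By (\ref{mono}), $v(a,t)\rightarrow\infty$, so $\rho\rightarrow0$ uniformly on $[0,a]$. Thus $D(\pi/2,t)$ and $D(a,t)$ both decrease to zero. By (\ref{D}) and (\ref{mono}),
\[
\rho(\tfrac{\pi}{2},t)\geq D(\tfrac{\pi}{2},t)=(p-1)\int_{t}^{\Tm}v(\tfrac{\pi}{2},s)\,ds\geq\tfrac{1}{2}(\Tm-t)\,v(\tfrac{\pi}{2},t),
\]
which gives $v(\pi/2,t)\leq CR(t)$. Now fix $\beta\in(0,\pi/2)$ with $\sin\beta>\sin a$. We have $\rho\leq\rho(\beta,t)$ on $[0,\beta]$, and $\rho\cos x\leq\rho(\pi/2,t)\cos x$ on $[\beta,a]$. So
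\[
0\leq D(a,t)\leq\rho(\beta,t)\sin\beta-\rho(\tfrac{\pi}{2},t)(\sin\beta-\sin a).
\]
It follows that $v(\beta,t)\leq Cv(\pi/2,t)\leq CR(t)$. Then (\ref{rep}) at $x=\beta$ gives $v_{\max}(t)=v(0,t)\leq CR(t)$, contrary to Lemma \ref{lem-two}.
\end{proof}

\subsection{Convergence to the translating profile.}

\begin{theorem}
\label{thmC}(\emph{symmetric type-two convergence}, \cite{LPT2}) Assume (\ref{sym}). Put $\Phi(x)=\cos x$ for $|x|\leq\pi/2$ and $\Phi(x)=0$ for $|x|>\pi/2$. Then $v(x,t)/v(0,t)\rightarrow\Phi(x)$ uniformly on $[-m\pi,m\pi]$ as $t\rightarrow\Tm$.
\end{theorem}

\begin{proof}
By (\ref{mono}), $v(0,t)\rightarrow\infty$, so we may replace $v$ by $y$. The integral in (\ref{rep}) is nondecreasing in $x$ on $[0,\pi/2]$, and $y$ is nonincreasing on $[\pi/2,m\pi]$. As $y$ is even,
\[
0\leq y(x,t)-y(0,t)\Phi(x)\leq y(\tfrac{\pi}{2},t),\qquad|x|\leq m\pi.
\]
It remains to show that $y(\pi/2,t)/y(0,t)\rightarrow0$. Let $a\in(\pi/2,\pi)$. Since $\sin(a-\xi)\geq\sin a\cos\xi$ for $\xi\in[0,\pi/2]$, formula (\ref{rep}) at $x=a$ and at $x=\pi/2$ gives
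\[
y(a,t)+y(0,t)|\cos a|\geq y(\tfrac{\pi}{2},t)\sin a.
\]
By Lemma \ref{lem-set}, $\limsup_{t\rightarrow\Tm}y(\pi/2,t)/y(0,t)\leq|\cot a|$. Now let $a\downarrow\pi/2$.
\end{proof}

For the flow $(\bigstar)$, Theorem \ref{thmC} shows that the curves $k(0,t)\left(X(x,t)-X(0,t)\right)$ and their curvatures converge locally uniformly on $|x|<\pi/2$. The limit curve is
\[
\Gamma(x)=\int_{0}^{x}(\cos\xi)^{-1/\alpha}(\cos\xi,\sin\xi)\,d\xi.
\]
It has $k^{\alpha}=\cos x=\langle\mathbf{N},(0,1)\rangle$, so it moves by translation. For $\alpha=1$ it is the Grim Reaper.

\end{document}
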